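# General position of global Galois cohomology and the non-vanishing of 𝓛-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benois computed the leading term of Perrin-Riou's $L$-function at a trivial zero under two assumptions: the Selmer groups vanish and the $\mathcal L$-invariant does not. We prove that both assumptions hold for many twists of an arbitrary irreducible critical crystalline representation, whatever the number of trivial zeros. The proof rests on a general position theorem: under twisting by characters of $p$-power order, the image of global Galois cohomology in local cohomology avoids any given proper subvariety of the Grassmannian that is stable under scaling at each place above $p$. No automorphy and no hypothesis on the residual representation are needed.

**Table of contents**

Introduction
§1. Preliminaries
§2. The linear form $\lambda_\sigma$
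§3. The general position theorem
§4. The $\mathcal L$-invariant

## Introduction

**0.1.** The conjecture of Greenberg [G], extended by Benois [Ben2] to non-ordinary representations, has two parts. The first is a formula for the $e$-th derivative of a $p$-adic $L$-function with $e$ trivial zeros. The second says that the $\mathcal L$-invariant in this formula is not zero. In [Ben1], Benois proved the formula for Perrin-Riou's Iwasawa $L$-function [PR] of a crystalline representation $V$, assuming that
$$H^1_f(V)=H^1_f(V^*(1))=0,\qquad \mathcal L(V,D)\neq0. \tag{0.1}$$

The second condition is known in few cases. Transcendence theory gives it for Tate curves over $\mathbb Q$ [BDGP] and for totally odd characters with $e=1$ [Gr]. For totally odd Artin representations it shows that the matrix defining $\mathcal L$ has rank at least $e/2$ [M]. For adjoint representations of modular forms there are generic results in Hida families [H]. Each of these arguments is tied to a special class of motives. In this paper we study (0.1) for the twists of an arbitrary $V$.

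**0.2.** Let $F$ be a number field, $p$ a prime and $E/\mathbb Q_p$ a finite extension. By a representation we mean a continuous finite-dimensional $E$-linear representation $V$ of $G_F$ that is unramified almost everywhere. Put $V'=V^*(1)$ and
$$H^1(F_p,V)=\bigoplus_{v\mid p}H^1(F_v,V).$$
Let $H(V)\subset H^1(F,V)$ be the space of classes unramified at all finite $v\nmid p$. Its expected dimension is
$$\delta(V)=[F:\mathbb Q]\dim V-\sum_{v\mid\infty}\dim H^0(F_v,V)+\sum_{v\mid p}\dim H^0(F_v,V').$$

We call $V$ *regular* if

- $H^0(F,V)=H^0(F,V')=0$;
- $\dim H(V)=\delta(V)$;
- the map $H(V)\to H^1(F_p,V)$ is injective.

The image $W(V)$ of this map is then a point of the Grassmannian $\mathrm{Gr}(V)$ of $\delta(V)$-dimensional subspaces of $H^1(F_p,V)$. The torus $\mathbf T=\prod_{v\mid p}\mathbb G_m$ acts on $\mathrm{Gr}(V)$ by scaling the summands. This action is trivial if $F=\mathbb Q$.

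Let $\mathfrak X$ be the group of characters $\chi:G_F\to\overline{\mathbb Q}_p^{\,*}$ of $p$-power order that are trivial on the decomposition groups $G_v$ for $v\mid p\infty$. Set $V_\chi=V\otimes_EE(\chi)$. Twisting by $\chi$ changes nothing at $p$. In particular it preserves trivial zeros, and $\mathrm{Gr}(V_\chi)=\mathrm{Gr}(V)_{E(\chi)}$.

By a *pair* $(V,U)$ we mean an absolutely irreducible representation $V$ together with a non-empty $\mathbf T$-stable Zariski open subset $U\subset \mathrm{Gr}(V)_{\overline{\mathbb Q}_p}$. We say that $\chi\in\mathfrak X$ is *good* for $(V,U)$ if $V_\chi$ is regular and $W(V_\chi)\in U$.

**Theorem 0.3.** *i) For any countable family of pairs there exist finite subgroups $X_1\subset X_2\subset\cdots$ with union $\mathfrak X$ such that, for every pair $(V,U)$ of the family,*
$$\lim_{n\to\infty}\frac{\#\{\chi\in X_n\mid \chi\text{ is good for }(V,U)\}}{\#X_n}=1.$$

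*ii) For every pair $(V,U)$ there exists $m$ such that the number of good characters of order at most $p^m$, with conductor of norm at most $x$, is $\gg x/\log x$.*

**0.4.** We apply this to trivial zeros. Assume that $p$ is odd and unramified in $F$, and that $V$ is absolutely irreducible. Put $\mathbf V=\mathrm{Ind}_{F/\mathbb Q}V$. We impose the following conditions, all of which are local.

1) $\mathbf V$ is crystalline at $p$, $\mathbf D_{\rm cris}(\mathbf V)^{\varphi=1}=0$, and $1-p^{-1}\varphi^{-1}$ is semisimple.

2) $\mathbf V$ is critical: the tangent space $t_{\mathbf V}=\mathbf D_{\rm cris}(\mathbf V)/\mathrm{Fil}^0$ has the same dimension as $H^0(\mathbb R,\mathbf V)$.

Let $D=\bigoplus_{v\mid p}D_v$ be an admissible $E$-subspace of $\mathbf D_{\rm cris}(\mathbf V)$, that is, a $\varphi$-stable complement to $\mathrm{Fil}^0$. Put $e=\dim_ED^{\varphi=p^{-1}}$, $\mathbf V_\chi=\mathrm{Ind}_{F/\mathbb Q}V_\chi$ and $D_\chi=D\otimes_EE(\chi)$. When the Selmer groups of $\mathbf V_\chi$ and its dual vanish, Benois' construction gives an endomorphism $M(\chi)$ of $D_\chi^{\varphi=p^{-1}}$ whose determinant is the $\mathcal L$-invariant (see 4.1).

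**Theorem 0.5.** *Let $P\ne0$ be a polynomial function on $\mathrm{End}_E(D^{\varphi=p^{-1}})$ that is invariant under conjugation by $\mathbf T$. There exists a pair $(V,U)$ all of whose good characters $\chi$ have the following properties.*

*i) $H^1_f(\mathbf V_\chi)=H^1_f(\mathbf V_\chi^*(1))=0$.*

*ii) $\mathcal L(\mathbf V_\chi,D_\chi)\neq0$ and $P(M(\chi))\ne0$.*

*iii) Assume that $H^0(\mathbb Q_p,\mathbf V^*(1))=0$, and regard $\mathbf V_\chi$ as a $\mathbb Q_p$-representation. Then Perrin-Riou's $L$-function of $(\mathbf V_\chi,D_\chi)$ vanishes at $s=0$ to order exactly $e\,[E(\chi):\mathbb Q_p]$, which is its number of trivial zeros. Its leading term is given by* [Ben1, Theorem 0.3].

**Remarks 0.6.** 1) For $F=\mathbb Q$, the theorem says that the matrices $M(\chi)$ are Zariski dense in the space of all $e\times e$ matrices.

2) Let $A$ be a non-CM elliptic curve over a totally real field $F$, with good ordinary reduction above $p$. Then $V=\mathrm{Sym}^{2n}(V_pA)(1-n)$ satisfies 1) and 2) for every odd $n$. For the ordinary choice of $D$, the integer $e$ is the number of primes of $F$ above $p$. The modularity of $A$ is not used.

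3) These results fall short of the non-vanishing conjecture itself, since they say nothing about a prescribed character such as $\chi=1$. The subgroups $X_n$ are constructed in the proof, and we do not obtain density one in the ordering by conductor. The $\mathcal L$-invariants of Fontaine–Mazur type are local, so the method does not affect them.

4) The closest earlier results are those of Mazur and Rubin [MR] and of Smith [Sm], who control Selmer ranks in families of twists of $p$-power order. Under his hypotheses, Smith obtains much finer statistics than ours. Both works need assumptions on the residual representation. Moreover, Selmer ranks only test the incidence of $W(V_\chi)$ with a linear subspace, whereas $U$ may be defined by equations of any degree.

**0.7.** Section 1 constructs cyclic extensions ramified at a single prime $q$. In §2 we attach to suitable elements $\sigma$ of the Galois group a linear form $\lambda_\sigma$. It is a central coordinate in a Heisenberg extension, and it can be made generic by multiplying $\sigma$ by commutators. In §3 we let the Frobenius at $q$ tend to $\sigma$. The twists ramified at $q$ then converge to a one-parameter family whose first-order behaviour is given by $\lambda_\sigma$, and Theorem 0.3 follows. Theorem 0.5 is deduced in §4.

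The passage to the limit is a form of Taylor–Wiles patching [TW]. Related limits of auxiliary primes are used by Sweeting [Sw] and by Kriz and Nordentoft [KN]. The computation of a triple product by a Frobenius element in a Heisenberg extension goes back to Rédei; see also [MS].

## §1. Preliminaries

### 1.1. Selmer groups

**1.1.1.** Let $\mathcal O$ be the ring of integers of $E$, with uniformizer $\varpi$ and residue field $k$. We enlarge $E$ when necessary. All cochains are continuous. We fix a generator of $\mathbb Z_p(1)$ and use it to identify $E(1)$ with $E$ and $\mu_{p^m}$ with $\mathbb Z/p^m$ as groups. The local Tate pairing is written $\langle\,,\rangle_v$.

For a subspace $L=\bigoplus_{v\mid p}L_v$ of $H^1(F_p,V)$, let $H_L(V)\subset H(V)$ be the inverse image of $L$. Suppose that $H^0(F,V)=H^0(F,V')=0$. The Greenberg–Wiles formula [NSW, 8.7.9] and the local Euler characteristic formula give
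$$\dim H_L(V)-\dim H_{L^\perp}(V')=\delta(V)-\operatorname{codim}L. \tag{1.1}$$
In particular $\dim H(V)\geqslant\delta(V)$. Since $0\leqslant \delta(V)\leqslant\dim H^1(F_p,V)$, subspaces $L$ of this form with codimension $\delta(V)$ exist.

**Lemma 1.1.2.** *Assume that $H^0(F,V)=H^0(F,V')=0$.*

*i) If $H_L(V)=0$ for some $L$ of codimension $\delta(V)$, then $V$ is regular.*

*ii) If $V$ is regular, localization identifies $H(V')$ with $W(V)^\perp$.*

*Proof.* In i), the space $H(V)$ has dimension at least $\delta(V)$ and injects into $H^1(F_p,V)/L$. In ii), formula (1.1) for $L=H^1(F_p,V)$ shows that localization is injective on $H(V')$. Its image is $W(V)^\perp$ by Poitou–Tate duality. ∎

### 1.2. Auxiliary primes

**1.2.1.** Let $S$ be a finite set of places containing those above $p\infty$. Let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$.

Denote by $\Omega_S$ the set of $\sigma\in G_S$ that act trivially on $\mu_{p^\infty}$ and satisfy $a(\sigma)=0$ for all $m$ and all $a\in Z^1(G_S,\mu_{p^m})$. It is a subgroup, and it contains the commutator of any two elements acting trivially on $\mu_{p^\infty}$. Every cocycle in $Z^1(G_S,E(1))$ vanishes on $\Omega_S$.

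The groups $Z^1(G_S,\mu_{p^m})$ are finite. We may therefore fix a decreasing basis of open normal subgroups $N_m\subset G_S$ such that $N_m$ acts trivially on $\mu_{p^m}$ and all cocycles in $Z^1(G_S,\mu_{p^m})$ vanish on $N_m$.

For $\sigma\in\Omega_S$, let $\mathcal P_m(\sigma)$ be the set of primes $q\notin S$ having a Frobenius element $\mathrm{Fr}_q$ in $\sigma N_m$. We choose the decomposition group $G_q$ accordingly. By the Chebotarev theorem, $\mathcal P_m(\sigma)$ has positive density.

**Lemma 1.2.2.** *For $q\in\mathcal P_m(\sigma)$ there exists a homomorphism $\theta:G_{S\cup\{q\}}\to\mathbb Z/p^m$ such that*

*i) $\theta(G_v)=0$ for $v\in S$, and $\theta$ is surjective on the inertia group $I_q$;*

*ii) $\mathrm{inv}_q(\theta\cup w)=w(\mathrm{Fr}_q)$ for every $j\leqslant m$ and every unramified homomorphism $w:G_q\to(\mathcal O/p^j)(1)$.*

*Proof.* The group $G_q$ acts trivially on $\mu_{p^m}$, and the restriction map $H^1(G_S,\mu_{p^m})\to H^1(F_q,\mu_{p^m})$ is zero. Let $\Theta$ be the group of homomorphisms $G_{S\cup\{q\}}\to\mathbb Z/p^m$ vanishing on all $G_v$ with $v\in S$. Poitou–Tate duality [R, Theorem 1.7.3] gives an exact sequence
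$$\Theta\longrightarrow H^1(F_q,\mathbb Z/p^m)/H^1_{\rm ur}\longrightarrow H^1(G_S,\mu_{p^m})^\vee .$$
The second map is dual to the restriction map, so it is zero.

The middle group is dual to $H^1_{\rm ur}(F_q,\mu_{p^m})\simeq\mathbb Z/p^m$. Take $\theta\in\Theta$ mapping to its generator $w\mapsto w(\mathrm{Fr}_q)$. This gives i), and ii) follows by reduction modulo $p^j$ and $\mathcal O$-linearity. ∎

We fix one such $\theta$ for each $q\in\mathcal P_m(\sigma)$. For $\zeta\in\mu_{p^m}$, the character $\zeta^\theta$ belongs to $\mathfrak X$. It is ramified at $q$ if $\zeta\ne1$.

**1.2.3.** The cyclotomic character has open image. Fix $h\in G_F$ acting on $\mu_{p^\infty}$ by an integer $u>1$. If $\tau\in G_F$ acts trivially on $\mu_{p^\infty}$, then $a(h\tau h^{-1})=u\,a(\tau)$ for every cocycle $a$ with values in $\mu_{p^m}$. Hence
$$g=h\tau h^{-1}\tau^{-u}\quad\text{maps into }\Omega_S\text{ for every }S. \tag{1.2}$$

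## §2. The linear form $\lambda_\sigma$

### 2.1. Definition

Let $V$ be a representation of $G_S$, and let $\sigma\in\Omega_S$ act on $V$ by a scalar $\alpha\neq1$. Then $\sigma$ acts on $V'$ by $\alpha^{-1}$. It follows that every class in $H^1(G_S,V')$ is represented by a unique cocycle $c^*$ with $c^*(\sigma)=0$. We call this cocycle *normalized*. Put
$$\mathcal N(V)=\Big\{\sum_i[c_i]\otimes[c_i^*]\in H(V)\otimes H(V')\ \Big|\ \sum_i\langle c_i,c_i^*\rangle_v=0\text{ for each }v\mid p\Big\}.$$

Let $t=\sum[c_i]\otimes[c_i^*]\in\mathcal N(V)$, with the $c_i^*$ normalized. The class of $\beta=\sum c_i\cup c_i^*$ in $H^2(G_S,E(1))$ is locally trivial everywhere, since unramified classes are orthogonal at $v\nmid p$. The kernel of localization on $H^2(G_S,\mathbb Z_p(1))$ is the $p$-part of the $S$-class group, which is finite. So $\beta=dw$ for some $w\in C^1(G_S,E(1))$. Define
$$\lambda_\sigma(t)=w(\sigma).$$

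This does not depend on $w$, because cocycles vanish on $\Omega_S$. Replacing $c_i$ by $c_i+db$ changes $w$ by $b\cup c_i^*$, which vanishes at $\sigma$. Thus $\lambda_\sigma$ is a well-defined element of $\mathcal N(V)^*$.

### 2.2. Variation of $\sigma$

**Proposition 2.2.1.** *Let $V_1,\dots,V_r$ be absolutely irreducible representations of $G_S$. Assume that some $g\in\Omega_S$ acts on each $V_i$ by a scalar $\alpha_i$ with $\alpha_i^2\neq1$. Let $O_i\subset\mathcal N(V_i)^*$ be non-empty Zariski open subsets. Then there exists $\sigma\in\Omega_S$, acting on each $V_i$ by $\alpha_i$, such that $\lambda_\sigma\in O_i$ for all $i$.*

*Proof.* Let $\Gamma$ be the kernel of the action of $G_S$ on $E(1)\oplus\bigoplus V_i$. Let $C\subset\Omega_S$ be the subgroup generated by the commutators of elements of $\Gamma$. We look for $\sigma$ in $gC$.

Fix $V=V_i$ and $\alpha=\alpha_i$. Cocycles with values in $V$ or $V'$ are homomorphisms on $\Gamma$, so they vanish on $C$. Therefore the normalized cocycles are the same for all $\sigma\in gC$.

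For $t$, $\beta$, $w$ as in 2.1, we have $w(xy)=w(x)+xw(y)-\beta(x,y)$. This shows that $w$ is a homomorphism on $C$ and that
$$w(g\gamma)=w(g)+w(\gamma),\qquad w(xyx^{-1}y^{-1})=\beta(y,x)-\beta(x,y) \tag{2.1}$$
for $\gamma\in C$ and $x,y\in\Gamma$. Hence $\ell_i(\gamma)=\lambda_{g\gamma}-\lambda_g$ defines a homomorphism $\ell_i:C\to\mathcal N(V)^*$.

We claim that its image spans $\mathcal N(V)^*$. Choose cocycles $c_1,\dots,c_a$ and $c_1^*,\dots,c_b^*$ representing bases of $H(V)$ and $H(V')$. The element $g$ is central in $G_S/\Gamma$, and $g-1$ is invertible on $V$ and on $V'$. So $H^1(G_S/\Gamma,V\oplus V')=0$, and both families of cocycles remain linearly independent on $\Gamma$.

Let $R$ be the $E$-span of the image of the $G_S$-equivariant homomorphism
$$(c_1,\dots,c_a,c_1^*,\dots,c_b^*):\Gamma\to V^a\oplus V'^{\,b}.$$
Since $\alpha\neq\alpha^{-1}$, the representation $R$ is the direct sum of its projections to $V^a$ and $V'^{\,b}$. By absolute irreducibility, a proper subrepresentation of $V^a$ satisfies a non-trivial relation $\sum z_kx_k=0$ with $z_k\in E$. This would contradict the independence of the $c_k$. The same argument applies to $V'$. Thus $R=V^a\oplus V'^{\,b}$.

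Suppose that $t=\sum t_{kl}[c_k]\otimes[c_l^*]\in\mathcal N(V)$ is annihilated by $\ell_i(C)$. By (2.1) and bilinearity,
$$\sum t_{kl}\big(\langle x_k,y_l^*\rangle-\langle y_k,x_l^*\rangle\big)=0\qquad\text{for all }(x,x^*),\,(y,y^*)\in R.$$
Taking $x^*=0$ gives $t=0$. The claim is proved.

The group $(\ell_1,\dots,\ell_r)(C)$ is Zariski dense in its $E$-span, because it contains the $\mathbb Z$-span of a basis. By the claim, this $E$-span surjects onto each $\mathcal N(V_i)^*$. The inverse images of the sets $O_i-\lambda_g$ are therefore non-empty open subsets of a vector space. Their intersection contains the image of some $\gamma\in C$, and we take $\sigma=g\gamma$. ∎

## §3. The general position theorem

In 3.1–3.3 we fix

- a representation $V$ of $G_S$, with a stable lattice $T$;
- an element $\sigma\in\Omega_S$ acting on $V$ by a scalar $\alpha\neq1$;
- a subspace $L=\bigoplus_{v\mid p}L_v$ of $H^1(F_p,V)$.

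Let $S_f$ be the set of finite places in $S$. For $v\in S_f$ not above $p$, let $L_v$ be the unramified subspace of $H^1(F_v,V)$. For each $v\in S_f$, choose cocycles in $Z^1(G_v,T)$ whose classes form a basis of $L_v$, and let $\widetilde L_v$ be their $\mathcal O$-span. Put $\Lambda=\mathcal O[[X]]$, with maximal ideal $\mathfrak m$.

### 3.1. Framed cocycles

**3.1.1.** Let $q\in\mathcal P_m(\sigma)$, and let $A$ be a module over $\Lambda_m=\Lambda/((1+X)^{p^m}-1)$. Let $G_{S\cup\{q\}}$ act on $A$ through $(1+X)^\theta$, and diagonally on $T\otimes A$. The groups $G_v$ with $v\in S$ act trivially on $A$.

Define $\mathcal S_q(A)$ to be the module of tuples $(c,(b_v),(y_v))$, indexed by $v\in S_f$, such that
$$c\in Z^1(G_{S\cup\{q\}},T\otimes A),\quad b_v\in T\otimes A,\quad y_v\in\widetilde L_v\otimes A,\qquad c|_{G_v}=y_v+db_v .$$
Define $\mathcal S_0$ in the same way, using the group $G_S$ and the module $A=E$ with trivial action.

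For $\zeta\in\mu_{p^\infty}$, we regard $E(\zeta)$ as a $\Lambda$-algebra through $X\mapsto\zeta-1$. Put
$$n_0=\dim V+\sum_{v\in S_f}\dim H^0(F_v,V).$$

**Lemma 3.1.2.** *Let $\zeta\in\mu_{p^m}$ with $\zeta\ne1$, and put $\psi=\zeta^\theta$. The maps $\mathcal S_q(E(\zeta))\to H_L(V_\psi)$ and $\mathcal S_0\to H_L(V)$ that send a tuple to $[c]$ are surjective. Their kernels have dimension $n_0$.*

*Proof.* The group $I_q$ acts on $V_\psi$ by non-trivial scalars. Hence $H^1(F_q,V_\psi)=0$, and surjectivity follows from the definitions. Moreover $V_\psi$ and $V$ have no global invariants. The kernel therefore consists of the tuples with $c=db$ for a unique $b$, with $y_v=0$, and with $b_v-b$ fixed by $G_v$. ∎

**3.1.3.** The functor $\mathcal S_q$ is left exact on discrete $\Lambda_m$-modules. Let $Y_q$ be the Pontryagin dual of $\mathcal S_q(\Lambda_m^\vee)$. Any finite $A$ is the kernel of a map between finite powers of $\Lambda_m^\vee$, and therefore
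$$\mathcal S_q(A)=\mathrm{Hom}_\Lambda(Y_q,A).$$

Since
$$\dim H^1(G_{S\cup\{q\}},T/\varpi)\leqslant\dim H^1(G_S,T/\varpi)+\dim V,$$
the dimension of $\mathcal S_q(k)$ is bounded independently of $q$ and $m$. By Nakayama's lemma, so is the number of generators of $Y_q$. Passing to the limit and inverting $p$, we see that the formula for $\mathcal S_q(A)$ also holds for $A=E(\zeta)$.

Choose a finite set $\Sigma\subset G_F$ on which no non-zero element of the finite group $Z^1(G_S,T/\varpi)$ vanishes identically. A non-zero cocycle with values in $T/p^j$ has a non-zero multiple killed by $\varpi$. So, for every $j$, an element of $Z^1(G_S,T/p^j)$ is determined by its values on $\Sigma$.

The coordinates of the $b_v$, of the $y_v$, and of the $c(x)$ for $x\in\Sigma$ are natural maps $\mathcal S_q(A)\to A$, that is, elements of $Y_q$. Complete them to a system of $N$ generators, with $N$ independent of $q$ and $m$. Writing $Y_q=\Lambda^N/K_q$, we get
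$$\mathcal S_q(A)=\{a\in A^N\mid K_q\cdot a=0\}.$$
The first coordinates of $a$ are always those of $b_v$, $y_v$ and $c|_\Sigma$.

### 3.2. Passage to the limit

**3.2.1.** Let $q_m\in\mathcal P_m(\sigma)$, $m\geqslant1$, be any sequence, and let $\theta_m$ be the associated homomorphisms. The modules $(\Lambda/\mathfrak m^j)^N$ are finite. After passing to a subsequence, there is therefore a submodule $K\subset\Lambda^N$ such that, for each $j$,
$$K+\mathfrak m^j\Lambda^N=K_{q_m}+\mathfrak m^j\Lambda^N\qquad\text{for }m\gg0. \tag{3.1}$$
From now on, $m$ runs through this subsequence.

For any $\Lambda$-module $A$, put $\mathcal S(A)=\{a\in A^N\mid K\cdot a=0\}$. If $A$ is finite, then $\mathcal S(A)=\mathcal S_{q_m}(A)$ for $m\gg0$.

Put $\rho=N-\operatorname{rank}K$. Let $\Lambda_0$ be the localization of $\Lambda$ at $(X)$. It is a discrete valuation ring with residue field $E$, and $\mathcal S(\Lambda_0)$ is a direct summand of $\Lambda_0^N$ of rank $\rho$. Hence $\dim\mathcal S(E)\geqslant\rho$. By the Weierstrass preparation theorem, $\dim\mathcal S(E(\zeta))=\rho$ for all but finitely many $\zeta$.

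**Lemma 3.2.2.** *i) Fix $\zeta\in\mu_{p^\infty}$. Then $\dim\mathcal S_{q_m}(E(\zeta))\leqslant\dim\mathcal S(E(\zeta))$ for $m\gg0$. If equality holds for $m\gg0$, the subspaces $\mathcal S_{q_m}(E(\zeta))$ of $E(\zeta)^N$ converge $p$-adically to $\mathcal S(E(\zeta))$.*

*ii) There is an injective linear map $\mathcal S(E)\to\mathcal S_0$ preserving the coordinates $b_v$ and $y_v$. If $s\in(\alpha-1)\mathcal S(\mathcal O)$, its image $(c,b,y)$ is integral, and for each $j$ and $m\gg0$ the cocycle of $s\bmod p^j\in\mathcal S_{q_m}(\mathcal O/p^j)$ is $c\bmod p^j$.*

*Proof.* i) Take elements of $K$ whose values at $\zeta$ form a basis of the equations of $\mathcal S(E(\zeta))$. By (3.1), they are limits of elements of $K_{q_m}$. The values of the latter at $\zeta$ are linearly independent for $m\gg0$. Both assertions follow.

ii) Fix $j$. For $m\gg0$, the element $\mathrm{Fr}_{q_m}$ acts on $T/p^j$ by $\alpha$, and it acts trivially on $\mu_{p^j}$. The restriction to $I_{q_m}$ of a cocycle with values in $T/p^j$ is a Frobenius-equivariant homomorphism, so it is killed by $\alpha-1$.

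Consequently, for $s\in(\alpha-1)\mathcal S(\mathcal O)$, the cocycle of $s\bmod p^j$ is inflated from $G_S$. Its values on $\Sigma$ are prescribed by $s$. By 3.1.3, it is independent of $m$ and compatible with change of $j$. In the limit we obtain $(c,b,y)\in\mathcal S_0$, depending linearly on $s$. If this tuple is zero, then $s\equiv0\pmod{p^j}$ for all $j$, so $s=0$. It remains to invert $p$. ∎

### 3.3. The Bockstein homomorphism

Put $E[\varepsilon]=\Lambda_0/X^2$, where $\varepsilon$ is the class of $X$. For $s\in\mathcal S(E[\varepsilon])$, write its local coordinates as $y_v+\varepsilon y_v'$, with $y_v,y'_v\in L_v$. Let $[s]\in H_L(V)$ be the class of $s\bmod\varepsilon$ given by Lemma 3.2.2 ii).

**Proposition 3.3.1.** *Let $s_i\in\mathcal S(E[\varepsilon])$ and $[c_i^*]\in H(V')$ be such that $t=\sum[s_i]\otimes[c_i^*]$ lies in $\mathcal N(V)$. Then*
$$\sum_i\sum_{v\mid p}\langle y'_{i,v},c_i^*\rangle_v=\lambda_\sigma(t).$$

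*Proof.* After scaling, we may assume that $s_i\in(\alpha-1)\mathcal S(\mathcal O[\varepsilon])$. Let $c_i\in Z^1(G_S,T)$ be the cocycle of $s_i\bmod\varepsilon$. Take the $c_i^*$ normalized, and choose $w$ with $dw=\sum c_i\cup c_i^*$. After a second scaling, we may assume that the $c_i^*$ and $w$ are integral.

Fix $j$, take $m\gg0$, and write $q=q_m$, $\theta=\theta_m$. Modulo $p^j$, the element $s_i$ gives a cocycle $c_i+\varepsilon c_i'$ of $G_{S\cup\{q\}}$ for the action twisted by $1+\varepsilon\theta$. The cocycle relation reads $dc_i'=-\theta\cup c_i$. Hence
$$z=\sum_ic_i'\cup c_i^*-\theta\cup w$$
is a 2-cocycle of $G_{S\cup\{q\}}$ with values in $(\mathcal O/p^j)(1)$. The sum of its local invariants is zero. We compute these invariants.

- For $v\in S_f$, the homomorphism $\theta$ vanishes on $G_v$, and $c_i'|_{G_v}$ is cohomologous to $y'_{i,v}$. So $\mathrm{inv}_vz=\sum_i\langle y'_{i,v},c_i^*\rangle_v \bmod p^j$. This is zero if $v\nmid p$.
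- For archimedean $v$, the invariant is killed by 2.
- Since $m\gg0$, we have $c_i^*(\mathrm{Fr}_q)\equiv c_i^*(\sigma)=0$ and $w(\mathrm{Fr}_q)\equiv w(\sigma)$ modulo $p^j$. Thus, modulo $p^j$, the $c_i^*$ vanish on $G_q$, and $w|_{G_q}$ is an unramified homomorphism. By Lemma 1.2.2, $\mathrm{inv}_qz=-w(\sigma)$.

Twice the difference between the two sides of the formula is therefore divisible by $p^j$ for every $j$. ∎

### 3.4. Twisting at one prime

**Proposition 3.4.1.** *Let $(V_1,U_1),\dots,(V_r,U_r)$ be pairs with each $V_i$ unramified outside $S$. Assume that some $g\in\Omega_S$ acts on each $V_i$ by a scalar whose square is not $1$. Then there exists $\sigma\in\Omega_S$ with the following property.*

*For every sequence $q_m\in\mathcal P_m(\sigma)$ there are a subsequence and a finite set $B\subset\mu_{p^\infty}$ such that, for each $\zeta\in\mu_{p^\infty}\setminus B$ and all $m\gg0$ (depending on $\zeta$), the character $\psi=\zeta^{\theta_m}$ satisfies, for every $i$:*

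*i) $V_{i,\psi}$ is regular;*

*ii) if $V_i$ is regular, then $W(V_{i,\psi})\in U_i$.*

*Proof.* By Proposition 2.2.1, it suffices to do the following for one pair $(V,U)$: find a non-empty open set $O\subset\mathcal N(V)^*$ such that the conclusion holds whenever $\lambda_\sigma\in O$. Write $\delta=\delta(V)$. We always put $1$ in $B$, so that $V_\psi$ and $(V_\psi)'$ have no global invariants.

**3.4.2.** *Assume that $V$ is not regular.* Choose $L=\bigoplus L_v$ of codimension $\delta$. By (1.1), the spaces $H_L(V)$ and $H_{L^\perp}(V')$ have the same dimension. Their tensor product is contained in $\mathcal N(V)$. Let $O$ be the set of linear forms on $\mathcal N(V)$ that induce a perfect pairing between these two spaces.

Suppose that $\lambda_\sigma\in O$, and apply 3.1–3.3 to this $L$. Let $s\in\mathcal S(E[\varepsilon])$. Since $y_v'\in L_v$, Proposition 3.3.1 gives $\lambda_\sigma([s]\otimes[c^*])=0$ for all $[c^*]\in H_{L^\perp}(V')$. Hence $[s]=0$.

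By Lemmas 3.1.2 and 3.2.2 ii), the image of $\mathcal S(E[\varepsilon])$ in $\mathcal S(E)$ has dimension at most $n_0$. This image contains the reduction of $\mathcal S(\Lambda_0)$, so $\rho\leqslant n_0$. For all but finitely many $\zeta$ and for $m\gg0$, we obtain
$$n_0+\dim H_L(V_\psi)=\dim\mathcal S_{q_m}(E(\zeta))\leqslant\dim\mathcal S(E(\zeta))=\rho\leqslant n_0 .$$
Thus $H_L(V_\psi)=0$, and $V_\psi$ is regular by Lemma 1.1.2.

**3.4.3.** *Assume that $V$ is regular.* Put $W=W(V)$. By Lemma 1.1.2, the tangent space of $\mathrm{Gr}(V)$ at $W$ is
$$\mathrm{Hom}(W,H^1(F_p,V)/W)=(H(V)\otimes H(V'))^*.$$
The tangent space $\mathfrak t$ to the $\mathbf T$-orbit of $W$ is spanned by the pairings $\langle\,,\rangle_v$ for $v\mid p$. The quotient by $\mathfrak t$ is therefore $\mathcal N(V)^*$.

Let $Z$ be the reduced complement of $U$, which we may assume to be defined over $E$. Let $I\neq0$ be its ideal in the local ring of $\mathrm{Gr}(V)$ at $W$. Choose a non-zero $f\in I$ whose order of vanishing $\nu\geqslant0$ is minimal, and let $f_\nu$ be its initial form.

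The vector fields coming from $\mathbf T$ preserve $I$. By the minimality of $\nu$, the derivatives of $f_\nu$ in the directions of $\mathfrak t$ vanish. Thus $f_\nu$ is a non-zero polynomial on $\mathcal N(V)^*$. Put $O=\{f_\nu\ne0\}$.

Suppose that $\lambda_\sigma\in O$, and apply 3.1–3.3 to $L=H^1(F_p,V)$. For $\zeta\ne1$, formula (1.1) and Lemma 3.1.2 give $\dim\mathcal S_{q_m}(E(\zeta))\geqslant n_0+\delta$. By Lemma 3.2.2,
$$n_0+\delta\leqslant\rho\leqslant\dim\mathcal S(E)\leqslant\dim\mathcal S_0=n_0+\delta .$$
So equality holds throughout, and $\mathcal S(\Lambda_0)$ surjects onto $\mathcal S(E)=\mathcal S_0$. Moreover, for all but finitely many $\zeta$,
$$\dim H(V_\psi)=\delta\ \text{ for }m\gg0,\qquad \lim_{m}\mathcal S_{q_m}(E(\zeta))=\mathcal S(E(\zeta)). \tag{3.2}$$

Consider the projection $y=(y_v)_{v\mid p}$. On $\mathcal S_{q_m}(E(\zeta))$ it computes the localization of $[c]\in H(V_\psi)$. By (3.2), it has rank at most $\delta$ on $\mathcal S(E(\zeta))$ for all but finitely many $\zeta$. Hence it has rank at most $\delta$ on $\mathcal S(\Lambda_0)$. Modulo $X$, its image is $W$, which has dimension $\delta$. Therefore $y(\mathcal S(\Lambda_0))$ is a direct summand of rank $\delta$. It defines a morphism
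$$\mathcal W:\operatorname{Spec}\Lambda_0\to\mathrm{Gr}(V)$$
sending the closed point to $W$.

The tangent vector of $\mathcal W$ is the pairing $([s],[c^*])\mapsto\sum_{v\mid p}\langle y'_v,c^*\rangle_v$. By Proposition 3.3.1, its image in $\mathcal N(V)^*$ is $\lambda_\sigma$. Hence
$$\mathcal W^*f\equiv f_\nu(\lambda_\sigma)X^\nu\pmod{X^{\nu+1}}.$$
In particular $\mathcal W^*f\neq0$, so the generic point of $\operatorname{Spec}\Lambda_0$ is mapped into $U$.

A non-zero element of $\Lambda$ vanishes at only finitely many $\zeta$. Clearing denominators, we conclude that, for all but finitely many $\zeta$, the space $y(\mathcal S(E(\zeta)))$ has dimension $\delta$ and is a point of $U$.

Fix such a $\zeta$ for which (3.2) also holds. For $m\gg0$, the localization of the $\delta$-dimensional space $H(V_\psi)$ then has dimension $\delta$, and it converges to this point. So $V_\psi$ is regular. Since $U(E(\zeta))$ is $p$-adically open, $W(V_\psi)\in U$ for $m\gg0$. ∎

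### 3.5. Proof of Theorem 0.3

**3.5.1.** Fix finitely many pairs $(V,U)$, a finite subgroup $X_0\subset\mathfrak X$ and a number $0<\eta<1$. We construct a finite subgroup containing $X_0$ in which a proportion at least $(1-\eta)^3$ of the characters are good for all these pairs. Since $\mathfrak X$ is countable, part i) then follows by induction.

We adjoin three cyclic groups to $X_0$. Before each step, we enlarge $E$ so that it contains the values of the characters already chosen. We also enlarge $S$ so that these characters and all the $V$ are unramified outside $S$. Each new cyclic group is totally ramified at a new prime, so the products below are direct.

*First step.* Take $q\in\mathcal P_a(1)$ with $p^a\geqslant2(u-1)/\eta$, and let $\theta$ be the associated homomorphism. Put $\Psi_0=\{\zeta^\theta\mid\zeta\in\mu_{p^a}\}$. Choose $\tau\in I_q$ with $\theta(\tau)=1$, and define $g$ by (1.2).

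The element $\tau$ acts trivially on each $V$. So, for any $\chi\in\mathfrak X$, the element $g$ acts on $V_\chi$ by the scalar $\chi(g)=\chi(\tau)^{1-u}$. Let $A_0$ be the set of $\chi\in X_0\Psi_0$ with $\chi(g)^2\neq1$. It has proportion at least $1-\eta$ in $X_0\Psi_0$.

*Second step.* Apply Proposition 3.4.1 to all pairs $(V_\chi,U)$ with $\chi\in A_0$. Choose $j$ with $\#B\leqslant\eta p^j$, and then $m\geqslant j$ large enough for all $\zeta\in\mu_{p^j}\setminus B$. Put $\Psi_1=\{\zeta^{\theta_m}\mid\zeta\in\mu_{p^j}\}$.

We obtain a subset $A_1\subset A_0\Psi_1$, of proportion at least $(1-\eta)^2$ in $X_0\Psi_0\Psi_1$, such that every $V_\chi$ with $\chi\in A_1$ is regular. The characters of $\Psi_1$ are unramified at $q$, so we still have $\chi(g)^2\neq1$ for $\chi\in A_1$.

*Third step.* By (1.2), the element $g$ maps into $\Omega_S$ for the enlarged set $S$. Apply Proposition 3.4.1 to the pairs $(V_\chi,U)$ with $\chi\in A_1$, and construct $\Psi_2$ as in the second step. This time assertion ii) of the proposition applies. So a proportion at least $(1-\eta)^3$ of the characters in $X_0\Psi_0\Psi_1\Psi_2$ are good. This proves i).

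**3.5.2.** To prove ii), fix $\chi_1\in A_1$, and let $\sigma$ be given by Proposition 3.4.1 for the pair $(V_{\chi_1},U)$. We claim that there is an $m$ with the following property: for every $q\in\mathcal P_m(\sigma)$, some character $\chi_1\zeta^\theta$ with $\zeta\in\mu_{p^m}\setminus\{1\}$ is good.

Otherwise, we could choose a counterexample $q_m$ for each $m$, and this sequence would contradict the proposition.

The good characters obtained in this way have bounded order. Their conductors are $q$ times the conductor of $\chi_1$. The estimate now follows from the Chebotarev theorem. ∎

## §4. The $\mathcal L$-invariant

### 4.1. The $\mathcal L$-invariant as a function on the Grassmannian

**4.1.1.** We use the notation of 0.4. Shapiro's lemma identifies $H^1(\mathbb Q_p,\mathbf V)$ with $H^1(F_p,V)$.

In [Ben1, 3.1.3] (see also [Ben2]), the subspace $D$ is used to define submodules $F_{-1}\subset F_0$ of the $(\varphi,\Gamma)$-module $\mathbf D^\dagger_{\rm rig}(\mathbf V)$. Under condition 1), their cohomology groups form a chain
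$$H^1(F_{-1})\subset H^1_f(\mathbb Q_p,\mathbf V)\subset H^1(F_0)\subset H^1(\mathbb Q_p,\mathbf V),$$
and there is an isomorphism
$$(\rho_f,\rho_c):H^1(F_0)/H^1(F_{-1})\ \xrightarrow{\ \sim\ }\ D^{\varphi=p^{-1}}\oplus D^{\varphi=p^{-1}}.$$
The kernel of $\rho_c$ on $H^1(F_0)$ is $H^1_f(\mathbb Q_p,\mathbf V)$.

These objects are local and functorial. They are therefore $E$-linear, they decompose according to the places $v\mid p$, and their analogues for $(\mathbf V_\chi,D_\chi)$ are obtained by extension of scalars.

**4.1.2.** By condition 1), $H^0(\mathbb Q_p,\mathbf V)=0$, and so $\dim H^1_f(\mathbb Q_p,\mathbf V)=\dim t_{\mathbf V}$. Condition 2) and the local Euler characteristic formula then show that $H^1_f(\mathbb Q_p,\mathbf V)$ has codimension $\delta(V)$. Let $U_0\subset\mathrm{Gr}(V)$ be the open set of its complements.

For $W\in U_0$, the map $\rho_c$ restricts to an isomorphism $W\cap H^1(F_0)\simeq D^{\varphi=p^{-1}}$. Put
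$$M(W)=\rho_f\circ\big(\rho_c|_{W\cap H^1(F_0)}\big)^{-1}\in\mathrm{End}(D^{\varphi=p^{-1}}).$$

**Lemma 4.1.3.** *The morphism $M:U_0\to\mathrm{End}(D^{\varphi=p^{-1}})$ is surjective. It is equivariant for $\mathbf T$, acting on the target by conjugation.*

*Proof.* Equivariance follows from the decomposition over $v\mid p$. Given an endomorphism $a$, lift the subspace $\{(ax,x)\}$ of $H^1(F_0)/H^1(F_{-1})$ to an $e$-dimensional subspace of $H^1(F_0)$. Add to it a complement of $H^1(F_0)$ in $H^1(\mathbb Q_p,\mathbf V)$. The resulting space $W$ lies in $U_0$, and $M(W)=a$. ∎

### 4.2. Proof of Theorem 0.5

By Lemma 4.1.3, the set
$$U=\{W\in U_0\mid \det M(W)\cdot P(M(W))\neq0\}$$
is open, non-empty and $\mathbf T$-stable. Let $\chi$ be good for $(V,U)$.

Since $V_\chi$ is regular and $W(V_\chi)\in U_0$, we have $H^1_f(\mathbf V_\chi)=0$. The local conditions $H^1_f$ for a crystalline representation and for its Tate dual are exact annihilators of each other. So (1.1) gives $H^1_f(\mathbf V_\chi^*(1))=0$. This proves i).

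The endomorphism $M(\chi)=M(W(V_\chi))$ is the one that appears in [Ben1, Definition 3.1.4]. Regarding $\mathbf V_\chi$ as a $\mathbb Q_p$-representation, we have
$$\mathcal L(\mathbf V_\chi,D_\chi)=N_{E(\chi)/\mathbb Q_p}\big(\det M(\chi)\big)\neq0 .$$
Also $P(M(\chi))\neq0$ by the definition of $U$. This proves ii).

For iii), we verify the hypotheses of [Ben1, Theorem 4.3.2] for $\mathbf V_\chi$.

- Condition C1 is assertion i).
- Condition C2* is the vanishing of the local invariants of $\mathbf V_\chi$ and $\mathbf V_\chi^*(1)$. It follows from 1) and the assumption in iii).
- Condition C3 is our condition 1).
- Condition C4 excludes certain crystalline subquotients that have the trivial $(\varphi,\Gamma)$-module as a quotient. It holds because $1$ is not an eigenvalue of $\varphi$.

Under these conditions and the non-vanishing of $\mathcal L$, Benois' theorem states that Perrin-Riou's $L$-function has a zero at $s=0$ of order
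$$\dim_{\mathbb Q_p}D_\chi^{\varphi=p^{-1}}=e\,[E(\chi):\mathbb Q_p],$$
and it computes the leading term. This completes the proof. ∎
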